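\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cF}{\mathcal{F}}

\title{Measurable Matroids: A Short Proof of the Intersection Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, directly from the independence axioms, of the measurable matroid intersection theorem of B\'erczi, Imolay, and Schweitzer. One matroid repeatedly enlarges a set to a basis, and the other cuts it back to an independent set. Both act greedily, with priorities determined by how recently each point has moved. The points that move infinitely often form an exact minimizer in the min--max formula, and the measures of the common independent sets produced along the way converge to the minimum. The argument uses no augmenting chains or transfinite induction, and it is valid on every finite measure space. It also gives a direct proof of the rank formula for measurable matroid union.
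\end{abstract}

\section{Introduction}

Edmonds' matroid intersection theorem~\cite{Edm} determines the largest size of a set that is independent in two finite matroids. It contains K\H{o}nig's theorem on bipartite matchings and the union theorem of Edmonds and Fulkerson~\cite{EF}, and with them the classical results on packing and covering by trees.

B\'erczi, Imolay, and Schweitzer~\cite{BIS} recently introduced \emph{measurable matroids}, in which the ground set is a measure space and measure takes the place of cardinality. Their main theorem extends Edmonds' formula to this setting. For two measurable matroids on $(J,\Sigma,\mu)$, with families of independent sets $\cF_1,\cF_2$ and rank functions $r_1,r_2$, it states that
\begin{equation}\label{eq:main}
\sup\{\mu(F)\mid F\in\cF_1\cap\cF_2\}
=\min_{X\in\Sigma}\{r_1(X)+r_2(J\setminus X)\}.
\end{equation}
The existence of a minimizer is part of the assertion. A maximizer may fail to exist~\cite[Remark~6.14]{BIS}. The purpose of this note is to give an elementary proof of~\eqref{eq:main}.

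\subsection{Previous Approaches to Matroid Intersection}

Two lines of work are relevant here.

The first is based on augmenting paths. It includes the proof in~\cite[Sections~6.2 and~6.3]{BIS}, the only earlier proof of~\eqref{eq:main} known to us. That proof builds alternating layers from the two closure operators and constructs an augmenting chain backwards through them. It then thins the chain by a second induction, so that the change is proportional to the gain, and iterates the augmentations transfinitely. The existence of a minimizer comes from a separate lemma of Lov\'asz on submodular functions~\cite[Lemma~6.5]{BIS}.

The second consists of proposal and auction algorithms for finite matroids, and it is the source of our construction. Fleiner~\cite{Fle} extended the proposal algorithm of Gale and Shapley~\cite{GS} to matroids. Auction algorithms for matroid intersection go back to Fujishige and Zhang~\cite{FZ} and to Shigeno and Iwata~\cite{SI}; the push-relabel algorithms of Frank and Mikl\'os~\cite{FM} are related. The works closest to ours are those of Blikstad and Tu~\cite{BT}, who update greedy bases a whole set at a time, and of Huang and Kobayashi~\cite{HK}, in whose algorithm one matroid proposes elements and the other rejects some of them. In both, the priorities are prices, which rise up to a bound depending on a prescribed accuracy. One then proves that the algorithm stops and that its output is nearly optimal.

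\subsection{Our Results}

We prove~\eqref{eq:main} in full in Theorem~\ref{thm:intersection}. We keep the alternation of proposals and rejections from~\cite{HK}, but we order the points by the time of their last move, as in the least-recently-used rule for paging~\cite{ST}, and we let the process run forever. The contribution of this note is the observation that the points moving infinitely often then form an \emph{exact} minimizer. Thus one sequence of sets settles both sides of~\eqref{eq:main}. There are no prices or stopping rule to analyze, and no separate argument is needed for the minimum. Closure operators, contraction, and duality are not used.

The same lemmas prove the union formula of~\cite[Theorem~6.21]{BIS} without a reduction to intersection (Theorem~\ref{thm:union}). They also show that the supremum in~\eqref{eq:main} is attained whenever the empty set is the only minimizer (Corollary~\ref{cor:attain}).

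\subsection{Organization and Reading Guide}

The definitions are in Section~\ref{sec:notation}, and Section~\ref{sec:outline} explains the idea informally. The whole proof of~\eqref{eq:main} is contained in Sections~\ref{sec:lemmas} and~\ref{sec:intersection}, and it relies on none of the cited results. Sections~\ref{sec:attain} and~\ref{sec:union} treat attainment and union.

\subsection{Tools and Notation}\label{sec:notation}

Let $(J,\Sigma,\mu)$ be a measure space with $\mu(J)<\infty$. All subsets of $J$ considered below are measurable, and equalities, inclusions, and maximality are understood modulo null sets. Following~\cite[Section~2.1]{BIS}, $M=(J,\Sigma,\mu,\cF)$ is a \emph{measurable matroid} if the family $\cF\subseteq\Sigma$ of \emph{independent} sets has the following properties.
\begin{enumerate}[label=(I\arabic*),itemsep=0em]
\item The empty set is independent.
\item Subsets of independent sets are independent.\label{i2}
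\item For each $A\in\Sigma$, all maximal independent subsets of $A$ have the same measure.
\item The union of an increasing sequence of independent sets is independent.\label{i4}
\end{enumerate}
A maximal independent subset of $A$ is a \emph{basis of $A$}, and its measure is the \emph{rank} $r(A)$. In~\cite{BIS}, the space is also assumed to be standard Borel and atomless. We need neither assumption, so finite matroids with the counting measure are included.

For a sequence of sets $(D_t)_{t\geq1}$ and integers $0\leq s\leq t$, we write
\[
D_{s,t}\coloneqq D_{s+1}\cup\dots\cup D_t,
\qquad
D_{s,\infty}\coloneqq\bigcup_{u>s}D_u,
\]
so that $D_{t,t}=\emptyset$. The set $\limsup_t D_t=\bigcap_s D_{s,\infty}$ consists of the points lying in infinitely many $D_t$.

\section{The Intersection and Union Theorems}

\subsection{Outline of the Proof}\label{sec:outline}

Starting from the empty set, the two matroids take turns. The matroid $M_2$ \emph{proposes} points, extending the current set to a basis; it prefers the points that have gone longest without being rejected. The matroid $M_1$ then \emph{rejects} points, leaving an independent set; it prefers to keep the points proposed most recently.

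Let $X$ be the set of points that never settle. Late in the process, the points that have moved recently are essentially those of $X$. Hence $M_1$ gives priority to $X$ and keeps a part of it of measure close to $r_1(X)$. Likewise, $M_2$ gives priority to $J\setminus X$ and selects a part of it of measure close to $r_2(J\setminus X)$. Hardly any of the latter part is rejected, since the points outside $X$ settle. The two parts together give the measure required in~\eqref{eq:main}.

\subsection{Auxiliary Lemmas}\label{sec:lemmas}

The three lemmas in this section concern a single measurable matroid with rank function $r$. The first is the usual exhaustion argument.

\begin{lem}\label{lem:extend}
Every independent subset $I$ of a set $A$ extends to a basis of $A$.
\end{lem}

\begin{proof}
Let $I_0\coloneqq I$. For $n\geq1$, choose an independent set $I_n$ with $I_{n-1}\subseteq I_n\subseteq A$ whose measure is within $1/n$ of the supremum over all such sets. By~\ref{i4}, $K\coloneqq\bigcup_n I_n$ is independent. An independent set $K'$ with $K\subseteq K'\subseteq A$ was a candidate at every step, so $\mu(K')\leq\mu(K)+1/n$ for every $n$. Hence $K$ is maximal.
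\end{proof}

Consequently, every independent subset of $A$ has measure at most $r(A)$, with equality exactly for the bases of $A$. We call a set $I$ \emph{tight on $A$} if it is independent and contains a basis of $A$. This basis is then $I\cap A$, so $\mu(I\cap A)=r(A)$.

The second lemma updates a set that is tight on a chain. For finite matroids, it is the familiar substitutes property of greedy bases; compare~\cite[Section~3]{BT} and~\cite[Lemma~2.2]{HK}.

\begin{lem}\label{lem:update}
Let $I$ be tight on each of the sets $A_1\subseteq\dots\subseteq A_m$, and let $D\in\Sigma$.
\begin{enumerate}[label=\normalfont(\alph*),itemsep=0em]
\item Some set $I'\subseteq I\cup D$ is tight on every $A_j\cup D$.
\item Some set $I'\supseteq I\setminus D$ is tight on every $A_j\setminus D$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Extend the empty set successively to sets $K_1\subseteq\dots\subseteq K_m$, where $K_j$ is a basis of $(I\cap A_j)\cup D$, and let $I'\coloneqq K_m$. Fix $j$, and extend $I\cap A_j$ to a basis $H$ of $A_j\cup D$. Since $I\cap A_j$ is already maximal in $A_j$, we have $H\subseteq(I\cap A_j)\cup D$. Therefore $\mu(K_j)\geq\mu(H)=r(A_j\cup D)$, and $K_j\subseteq I'$ is a basis of $A_j\cup D$.

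(b) Extend $I\setminus D$ successively to sets $K_1\subseteq\dots\subseteq K_m$, where $K_j$ is a basis of $(I\cup A_j)\setminus D$, and let $I'\coloneqq K_m$. Fix $j$. Extend a basis of $A_j\setminus D$ to a basis of $A_j$, and then to a basis $H$ of $I\cup A_j$. Since $\mu(H)\geq\mu(I)$ and $\mu(H\cap A_j)=r(A_j)=\mu(I\cap A_j)$, the inclusion $H\setminus A_j\subseteq I\setminus A_j$ is an equality. Thus $K_j$ and $H\setminus D$ agree outside $A_j$, where both equal $I\setminus(A_j\cup D)$. Moreover, $\mu(K_j)\geq\mu(H\setminus D)$, because $H\setminus D$ is an independent subset of $(I\cup A_j)\setminus D$. Therefore
\[
\mu(K_j\cap A_j)\geq\mu\bigl(H\cap(A_j\setminus D)\bigr)=r(A_j\setminus D),
\]
and $K_j\cap A_j\subseteq I'$ is a basis of $A_j\setminus D$.
\end{proof}

The third lemma passes to the limit.

\begin{lem}\label{lem:limit}
Let $(D_t)_{t\geq1}$ and $(I_t)_{t\geq1}$ be sequences of sets, and let $X\coloneqq\limsup_t D_t$. Then $\mu(D_t\setminus X)\to0$, and the following hold.
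\begin{enumerate}[label=\normalfont(\alph*),itemsep=0em]
\item If $I_t$ is tight on $D_{s,t}$ whenever $s\leq t$, then $\mu(I_t\cap X)\to r(X)$.
\item If $I_t$ is tight on $J\setminus D_{s,t}$ whenever $s\leq t$, then $\mu(I_t\setminus X)\to r(J\setminus X)$.
\end{enumerate}
\end{lem}

\begin{proof}
The sets $D_{s,\infty}$ decrease to $X$ and $\mu$ is finite, so $\delta_s\coloneqq\mu(D_{s,\infty}\setminus X)\to0$. In particular, $\mu(D_t\setminus X)\leq\delta_{t-1}\to0$.

Suppose that $I$ is tight on $A$, and let $Y\in\Sigma$. Splitting a basis of $Y$ along $A$ gives $r(Y)\leq r(A)+\mu(Y\setminus A)$, while tightness gives $\mu(I\cap Y)\geq r(A)-\mu(A\setminus Y)$. Hence
\[
0\leq r(Y)-\mu(I\cap Y)\leq\mu(A\triangle Y).
\]
Apply this to $I_t$, with $A=D_{s,t}$ and $Y=X$ in case (a), and with their complements in case (b). In both cases, the upper bound is $\mu(D_{s,t}\triangle X)$, which tends to $\delta_s$ as $t\to\infty$. Letting $s\to\infty$ completes the proof.
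\end{proof}

\subsection{Intersection Theorem}\label{sec:intersection}

\begin{thm}[B\'erczi, Imolay, Schweitzer {\cite[Theorem~6.13]{BIS}}]\label{thm:intersection}
For $i=1,2$, let $M_i=(J,\Sigma,\mu,\cF_i)$ be a measurable matroid with rank function $r_i$. Then
\[
\sup\{\mu(F)\mid F\in\cF_1\cap\cF_2\}
=\min_{X\in\Sigma}\{r_1(X)+r_2(J\setminus X)\}.
\]
\end{thm}

\begin{proof}
Any $F\in\cF_1\cap\cF_2$ and $X\in\Sigma$ satisfy $\mu(F)=\mu(F\cap X)+\mu(F\setminus X)\leq r_1(X)+r_2(J\setminus X)$. It therefore suffices to find one set $X$ and sets $F_t\in\cF_1\cap\cF_2$ with $\mu(F_t)\to r_1(X)+r_2(J\setminus X)$.

We construct sets $F_t\in\cF_1$ and $B_t\in\cF_2$ with
\begin{equation}\label{eq:zigzag}
F_0\subseteq B_0\supseteq F_1\subseteq B_1\supseteq F_2\subseteq B_2\supseteq\cdots.
\end{equation}
Each $F_t$ is then independent in both matroids. For $t\geq1$, let
\[
P_t\coloneqq B_{t-1}\setminus F_{t-1}
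\qquad\text{and}\qquad
R_t\coloneqq B_{t-1}\setminus F_t
\]
be the sets proposed and rejected in round $t$. We maintain that, for all $0\leq s\leq t$,
\begin{equation}\label{eq:invariant}
F_t\text{ is tight on }P_{s,t}\text{ in }M_1,
\qquad
B_t\text{ is tight on }J\setminus R_{s,t}\text{ in }M_2.
\end{equation}
Start with $F_0\coloneqq\emptyset$ and an $M_2$-basis $B_0$ of $J$. Round $t\geq1$ has two steps.
\begin{enumerate}[label=(\roman*),itemsep=0em]
\item Apply Lemma~\ref{lem:update}(a) in $M_1$ to $F_{t-1}$, the chain $\{P_{s,t-1}\mid s<t\}$, and $D=P_t$. This gives a set $F_t\subseteq F_{t-1}\cup P_t=B_{t-1}$ that is tight on $P_{s,t}$ for all $s<t$. It is trivially tight on $P_{t,t}=\emptyset$.
\item Apply Lemma~\ref{lem:update}(b) in $M_2$ to $B_{t-1}$, the chain $\{J\setminus R_{s,t-1}\mid s<t\}$, and $D=R_t$. This gives a superset of $B_{t-1}\setminus R_t=F_t$ that is tight on $J\setminus R_{s,t}$ for all $s<t$. Extend it to an $M_2$-basis $B_t$ of $J$, which is tight on these sets and also on $J\setminus R_{t,t}=J$.
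\end{enumerate}

After discarding a null set, the countably many inclusions in~\eqref{eq:zigzag} hold pointwise. Along this sequence, a point enters in round $t$ exactly when it lies in $P_t$, and it leaves in round $t$ exactly when it lies in $R_t$. Its entries and exits alternate, so it enters infinitely often if and only if it leaves infinitely often. We may therefore set
\[
X\coloneqq\limsup_t P_t=\limsup_t R_t.
\]
By~\eqref{eq:invariant} and Lemma~\ref{lem:limit}, we have $\mu(F_t\cap X)\to r_1(X)$, $\mu(B_t\setminus X)\to r_2(J\setminus X)$, and $\mu(P_{t+1}\setminus X)\to0$. Since $B_t$ is the disjoint union of $F_t$ and $P_{t+1}$,
\[
\mu(F_t)=\mu(F_t\cap X)+\mu(B_t\setminus X)-\mu(P_{t+1}\setminus X)
\longrightarrow r_1(X)+r_2(J\setminus X).\qedhere
\]
\end{proof}

\subsection{Strict Inequalities and Attainment}\label{sec:attain}

The sequence $(F_t)$ converges pointwise outside the minimizer $X$. This yields a sufficient condition for the supremum to be attained.

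\begin{cor}\label{cor:attain}
In the setting of Theorem~\ref{thm:intersection}, suppose that $r_1(Y)+r_2(J\setminus Y)>r_2(J)$ for every set $Y$ of positive measure. Then some $M_2$-basis of $J$ is independent in $M_1$.
\end{cor}

\begin{proof}
The hypothesis says that the empty set is the only minimizer, so the set $X$ constructed above is null. Hence the indicator of $F_t$ converges almost everywhere to that of $F\coloneqq\bigcup_s\bigcap_{t\geq s}F_t$, and $\mu(F)=\lim_t\mu(F_t)=r_2(J)$. By~\ref{i2} and~\ref{i4}, $F$ is independent in both matroids.
\end{proof}

\begin{rem}
Unlike the attainment results in~\cite[Section~6.4]{BIS}, the corollary requires no uniform expansion factor. It does not replace them, however. When $\mu(J)>0$, its hypothesis forces $r_1(J)>r_2(J)$, whereas~\cite[Theorem~6.18]{BIS} concerns matroids of equal rank.
\end{rem}

\subsection{The Rank of the Union}\label{sec:union}

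For the union formula, we arrange the matroids in a circle and let each one pass what it rejects to the next. The supremum below is the rank of $A$ in the measurable union defined in~\cite[Section~4.5]{BIS}.

\begin{thm}[B\'erczi, Imolay, Schweitzer {\cite[Theorem~6.21]{BIS}}]\label{thm:union}
For $i=1,\dots,k$, let $M_i=(J,\Sigma,\mu,\cF_i)$ be a measurable matroid with rank function $r_i$, and let $A\in\Sigma$. Then
\[
\sup\bigl\{\mu(I^1\cup\dots\cup I^k)\bigm| I^i\in\cF_i,\ I^i\subseteq A\bigr\}
=\min_{X\subseteq A}\Bigl\{\mu(A\setminus X)+\sum_{i=1}^k r_i(X)\Bigr\}.
\]
\end{thm}

\begin{proof}
Splitting $I^1\cup\dots\cup I^k$ along $X$ shows that every value on the left is at most every value on the right.

For the converse, start with $I^i_0\coloneqq\emptyset$ for all $i$ and $D^1_1\coloneqq A$. In round $t\geq1$, the matroids $M_1,\dots,M_k$ act in this order. On receiving $D^i_t$, the matroid $M_i$ uses Lemma~\ref{lem:update}(a), as in step (i) above, to replace $I^i_{t-1}$ by a set $I^i_t\subseteq I^i_{t-1}\cup D^i_t$ that is tight on $D^i_{s,t}$ for all $s\leq t$. It passes on the remainder $(I^i_{t-1}\cup D^i_t)\setminus I^i_t$, which becomes $D^{i+1}_t$ if $i<k$ and $D^1_{t+1}$ if $i=k$.

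At every moment, the $k$ sets being held and the set being passed form a partition of $A$. Each point visits the matroids in cyclic order, so $X\coloneqq\limsup_t D^i_t\subseteq A$ does not depend on $i$. Lemma~\ref{lem:limit} now gives
\[
\mu(I^1_t\cup\dots\cup I^k_t)
=\mu(A\setminus X)-\mu(D^1_{t+1}\setminus X)+\sum_{i=1}^k\mu(I^i_t\cap X)
\longrightarrow\mu(A\setminus X)+\sum_{i=1}^k r_i(X).\qedhere
\]
\end{proof}

\section{Further Directions}

\paragraph{Attainment under expansion.}
The augmenting chains of~\cite{BIS} give more than~\eqref{eq:main}: they bound how much a given common independent set must change in order to grow. This bound is used in their expansion criterion for a common basis~\cite[Theorem~6.18]{BIS}, which is not reproved here. It would be interesting to derive that criterion from a variant of the process~\eqref{eq:zigzag}.

\paragraph{Weights.}
Auction algorithms also apply to weighted intersection of finite matroids~\cite{BT,HK}. One may ask whether a weighted version of the process produces an optimal dual solution in the limit, as the unweighted one does.

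\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{BIS}
K.~B\'erczi, A.~Imolay, and \'A.~Schweitzer.
Measurable matroids: Foundations and min--max theorems.
arXiv:2608.16464, 2026.

\bibitem{BT}
J.~Blikstad and T.-W. Tu.
Efficient matroid intersection via a batch-update auction algorithm.
In \emph{Symposium on Simplicity in Algorithms (SOSA)}, 2025. arXiv:2410.14901.

\bibitem{Edm}
J.~Edmonds.
Submodular functions, matroids, and certain polyhedra.
In \emph{Combinatorial Structures and their Applications}, pages 69--87. Gordon and Breach, 1970.

\bibitem{EF}
J.~Edmonds and D.~R. Fulkerson.
Transversals and matroid partition.
\emph{J. Res. Nat. Bur. Standards Sect. B}, 69B:147--153, 1965.

\bibitem{Fle}
T.~Fleiner.
A fixed-point approach to stable matchings and some applications.
\emph{Math. Oper. Res.}, 28:103--126, 2003.

\bibitem{FM}
A.~Frank and Z.~Mikl\'os.
Simple push-relabel algorithms for matroids and submodular flows.
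\emph{Japan J. Indust. Appl. Math.}, 29:419--439, 2012.

\bibitem{FZ}
S.~Fujishige and X.~Zhang.
An efficient cost scaling algorithm for the independent assignment problem.
\emph{J. Oper. Res. Soc. Japan}, 38:124--136, 1995.

\bibitem{GS}
D.~Gale and L.~S. Shapley.
College admissions and the stability of marriage.
\emph{Amer. Math. Monthly}, 69:9--15, 1962.

\bibitem{HK}
C.-C. Huang and Y.~Kobayashi.
Auction-based algorithms for matroid intersection: Near-linear query complexity and constant-pass semi-streaming.
arXiv:2609.38685, 2026.

\bibitem{SI}
M.~Shigeno and S.~Iwata.
A dual approximation approach to weighted matroid intersection.
\emph{Oper. Res. Lett.}, 18:153--156, 1995.

\bibitem{ST}
D.~D. Sleator and R.~E. Tarjan.
Amortized efficiency of list update and paging rules.
\emph{Comm. ACM}, 28:202--208, 1985.

\end{thebibliography}

\end{document}
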